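\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\eb}{\mathbf e}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Markov complexity of almost all matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric ideals, Markov complexity, Lawrence liftings, random integer matrices}

\begin{abstract}
Onn, Thoma and Vladoiu constructed $d\times n$ matrices of arbitrarily large Markov complexity for $n\ge4$ and $d\le n-2$. We prove that such matrices have positive lower density throughout this range, and density one exactly when $d\le n-3$. In that case a typical matrix with entries in $\{1,\dots,a\}$ has Markov complexity at least of order $a^{d(1/3+1/5+1/7+\cdots)}$, where the denominators run up to $n-d$. For monomial curves in every dimension we prove that this exponent is exact.
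\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an integer matrix with $n$ columns and rank $d\ge 1$. Its $r$-th \emph{Lawrence lifting} $A^{(r)}$ consists of $r$ diagonal copies of $A$ above the block row $(I_n\ \cdots\ I_n)$. Thus an element of $\Ker_\ZZ(A^{(r)})$ is a list of $r$ rows from $\Ker_\ZZ(A)$ with sum zero, and its \emph{type} counts the nonzero rows. The \emph{Markov complexity} $m(A)$ is the maximal type that occurs in a minimal Markov basis of some $A^{(r)}$. It depends only on the kernel, so we take $A$ to be $d\times n$, and we put $k=n-d$.

Santos and Sturmfels \cite{SS}, extending work of Aoki and Takemura \cite{AT}, proved that $m(A)$ is finite. It is at most $2$ for $k\le1$, and at most $3$ for monomial curves in $\mathbb A^3$ \cite{CTV14}. Kosta and Thoma \cite{KT} showed that it is unbounded for monomial curves in $\mathbb A^n$, $n\geq 4$. The main theorem of Onn, Thoma and Vladoiu \cite[Theorem 6.1]{OTV} extends this to all $n\ge4$ and $d\le n-2$. These results rest on special families, which have density zero.

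We study what happens for a typical matrix. Fix $n$ and $d$, and let $a\to\infty$. Choose the entries of $A$ independently and uniformly from $\{1,\dots,a\}$ (the \emph{positive model}) or from $\{-a,\dots,a\}$ (the \emph{signed model}). Put
\[
\theta_j=\sum_{3\le i\le j,\ i\text{ odd}}\frac1i .
\]
In the positive model we show that $m(A)$ is typically at least of order $a^{d\theta_k}$ (Theorem~\ref{main}). The first exponents $d\theta_k$ are
\[
\begin{array}{c|cccccc}
 &n=3&4&5&6&7&8\\ \hline
d=1&0&1/3&1/3&8/15&8/15&71/105\\
d=2&0&0&2/3&2/3&16/15&16/15\\
d=3&0&0&0&1&1&8/5
\end{array}
\]
The signed model has a polynomial lower bound as well, whenever $k\ge3$.

The zeros are exact. For $k=2$, which includes the $2\times4$ case central to \cite{OTV}, the complexity is bounded in probability, although for $n\ge4$ it exceeds any given bound on a set of positive lower density (Theorem~\ref{two}). The whole first row is also exact: almost every monomial curve in $\mathbb A^n$ has $m(A)=a^{\theta_{n-1}+o(1)}$ (Theorem~\ref{curves}). For $d\ge2$ and $k\ge3$ we prove only the lower bound.

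The construction in Section~\ref{s:rigid} adapts and iterates a device from the proof of \cite[Theorem 4.1]{KT}, where two columns of opposite signs force many rows to move together. Our use of the Steinitz lemma follows its use in integer programming \cite{EHK}.

\section{Preliminaries}

Write $L=\Ker_\ZZ(A)$ and $V=\Ker_\RR(A)$. For $T\subseteq[n]$, let $L_T$ and $V_T$ consist of the elements supported in $T$, and let $u_T$ be the restriction of $u$ to $T$. We call $T$ \emph{pointed} if $V_T$ has no nonzero nonnegative vector. We use the maximum norm, put $\langle x\rangle=\max(1,\|x\|)$, and compare vectors coordinatewise. As usual $u=u^+-u^-$.

The \emph{fiber} of $u\in L$ is $\{u^+-v: v\in L,\ v\le u^+\}$. If it has only the two points $u^\pm$, then $u$ is \emph{indispensable}: up to sign it lies in every Markov basis. A sum is \emph{conformal} if it has no cancellation. Every element of $L$ is a conformal sum of \emph{Graver elements}, the nonzero elements with no proper conformal decomposition. Every vector of a subspace of $\RR^N$ is a conformal sum of at most $N$ \emph{circuits}, the nonzero vectors of minimal support.

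Let $u_1,\dots,u_r\in L\setminus\{0\}$ have sum zero. A \emph{shortcut} is a family $v_1,\dots,v_r\in L$ with
\[
v_i\le u_i^+\ \text{for all }i,\qquad \textstyle\sum v_i=0,\qquad v_i=0\ \text{for some }i,\qquad v_{i'}=u_{i'}\ \text{for some }i'.
\]
The family $(u_i)$ is \emph{critical} if it has no shortcut. Then no proper nonempty subfamily has sum zero. The substitution $v_i\mapsto v_i-u_i$ shows that $(-u_i)$ is critical too.

\begin{Lemma}\label{critical}
If all critical families have size at most $M$, then $m(A)\le M$. If $A$ has positive entries, it suffices to consider families of Graver elements.
\end{Lemma}

\begin{proof}
Suppose two points of a fiber of $A^{(r)}$ differ in more than $M$ rows. A shortcut for their difference gives a third point that differs from each of them in fewer rows. So the elements of type at most $M$ connect all fibers. All minimal Markov bases of $A^{(r)}$ have the same largest type \cite[Theorem 3.3]{CTV15}, which gives the first claim.

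For the second, let $U$ belong to a minimal Markov basis, and split its rows conformally into Graver elements $u_i$. All $u_i^\pm$ are nonzero. A shortcut would therefore give a point of the fiber of $U$ whose support meets those of both $U^+$ and $U^-$. This is impossible for a minimal generator \cite[Theorem 2.2]{CTV15}.
\end{proof}

\begin{Lemma}\label{steinitz}
Let $\mathcal B\subset\RR^n$ be a box centered at $0$, and let $N\ge1$. If $s$ members of a critical family lie in $\mathcal B$ and their sum lies in $N\mathcal B$, then $s=O_n(N|L\cap\mathcal B|)$.
\end{Lemma}

\begin{proof}
By the Steinitz lemma \cite{GS}, vectors of $2\mathcal B$ with sum zero can be ordered with all partial sums in $2n\mathcal B$. Apply it to the given members minus their average. The partial sums of the members then lie in $O_n(N)$ translates of $\frac12\mathcal B$, each with at most $|L\cap\mathcal B|$ lattice points. The partial sums of lengths $0,\dots,s-1$ are distinct.
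\end{proof}

\section{Regular matrices}

Let $\Delta>0$ be the largest absolute value of a $d\times d$ minor of $A$. Put $R_j=\Delta^{1/j}$ and $\eta=1/(4n)$. We call $A$ \emph{$K$-regular} if the following hold.
\begin{itemize}
\item[(R1)] Every $d\times d$ minor has absolute value at least $\Delta/K$.
\item[(R2)] Let $T,J\subseteq[n]$ be disjoint, with $|T|=d+j$, $j\ge1$ and $|J|=s\le2$. For every nonzero $u\in L_{T\cup J}$, the numbers $X=\langle u_J\rangle$ and $\rho=\|u\|$ satisfy
\[
X^s\rho^j\min(X,\rho/X)^\eta\ge\Delta/K .
\]
\end{itemize}

\begin{Proposition}\label{regular}
In both models, for every $\varepsilon>0$ there is $K$ such that, for large $a$, with probability at least $1-\varepsilon$ the matrix $A$ is $K$-regular and $\Delta\ge a^d/K$.
\end{Proposition}

\begin{proof}
Probabilities in the positive model are at most $3^{dn}$ times those in the signed model, so we treat the latter. We have $\Delta\le d!a^d$. As the determinant vanishes only on a null set, all maximal minors exceed $\delta a^d$ in absolute value with probability close to $1$ when $\delta$ is small. It remains to bound the probability that the left side in (R2) is at most $\delta a^d$ for some $u$. If $s>0$ we may assume $u_J\ne0$, since otherwise the case $J=\emptyset$ applies.

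Suppose $j+s=1$, and take $u\in\ZZ^{d+1}$ primitive. If the lattice $u^\perp$ contains $d$ independent vectors of norm at most $a$, it has $O(a^d/\|u\|)$ such vectors. Hence the number of bad matrices $A_T$ of rank $d$ is
\[
O\Big(\sum_{0<\|u\|\le\delta a^d}a^{d^2}\|u\|^{-d}\Big)=O(\delta a^{d(d+1)}),
\]
as required. In particular, the gcd of the maximal minors of a random $d\times(d+1)$ matrix is bounded in probability.

Suppose $j+s\ge2$. Fix $B\subset T$ with $|B|=d$. Let $G=\ZZ^d/A_B\ZZ^d$, let $\gamma$ be the gcd of the minors of $A_B$ of order $d-1$, and let $\sigma=\sum_{e\mid |G|}1/e$. By the above, $a^d/|G|$ and $\gamma$ are bounded in probability. So is $\sigma\le\exp(2\sum_{p\mid|G|}1/p)$, because a prime $p\le a$ divides $|G|$ with probability $O(1/p)$, and only $O(1)$ larger primes divide it.

Condition on $A_B$. Every other column lies in a given class of $G$ with probability $O(1/|G|)$. Let $x\ne0$ be a candidate for the part of $u$ outside $B$, and let $e$ be the gcd of $|G|$ and the entries of $x$. Then $x$ extends to a vector of $L$ with probability $O(1/|eG|)=O(e\gamma/|G|)$. For given $e$, and for $X,\rho$ in given dyadic ranges, there are $O(X^s\rho^j/e^2)$ candidates. So the probability in question is $O(\gamma\sigma|G|^{-1}\sum X^s\rho^j)$, summed over the bad dyadic pairs. The pairs with $\min(X,\rho/X)=Y$ give two geometric progressions, with sum $O(\delta a^dY^{-\eta})$. Summing over dyadic $Y\ge 1$ gives the bound $O(\delta\gamma\sigma a^d/|G|)$.
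\end{proof}

For $K$-regular matrices, implied constants may depend on $n$ and $K$. We use three facts.
\begin{itemize}
\item[(F1)] If $|B|=d$, the coordinates outside $B$ parametrize $V$, and $\|v\|\ll\|v_{[n]\setminus B}\|$. In these coordinates $L_T$ has determinant at most $\Delta$ for $T\supset B$.
\item[(F2)] If $|T|=d+j$, all successive minima of $L_T$ are $\asymp R_j$. So every point of $V_T$ is within $O(R_j)$ of $L_T$.
\item[(F3)] If $T$ is pointed, then $\|v\|\ll\|v_T^+\|+\|v_{[n]\setminus T}\|$ for $v\in V$.
\end{itemize}
Cramer's rule gives (F1). Minkowski's second theorem and (R2) give (F2). For (F3), split $v$ conformally into circuits. The nonzero entries of a circuit are comparable by (R1), and one of them is positive or lies outside $T$.

\section{Rigid families}\label{s:rigid}

A family $(u_i)$ in $L$ is \emph{rigid} if, for each choice of sign, $(u_i^\pm)$ is the only family $(x_i)$ in $\NN^n$ with $Ax_i=Au_i^\pm$ for all $i$ and $\sum x_i=\sum u_i^\pm$.

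\begin{Lemma}\label{rigid}
Let $A$ be $K$-regular, let $j\ge3$ be odd, and let $S=T\sqcup\{p,q\}$, where $|S|=d+j$ and $T$ is pointed. Let $0\ne w\in L_S$ satisfy $w_p,-w_q\ge\kappa\|w\|$ with $\kappa>0$. If $\Delta$ is large in terms of $n,K,\kappa$, then $w$ is the sum of a rigid family of $\gg_\kappa\|w\|\Delta^{\theta_{j-2}}$ nonzero vectors $u\in L_S$, all with $u_p\ge0\ge u_q$.
\end{Lemma}

\begin{proof}
Let $M$ be a large constant, and take $\Delta$ large in terms of $M$. Until the last line, implied constants do not depend on $M$. Define $\rho$ and $\mathcal B$ by
\[
\rho^{j-2}=M^{-3/2}\Delta,\qquad \mathcal B=\{v\in V_S:\ |v_p|,|v_q|\le M,\ \|v\|\le\rho\}.
\]
In the coordinates of (F1), with $B\subset T$, the body $\mathcal B$ has volume $\gg M^{1/2}\Delta$. If $1/M\le\lambda\le1$ and $\lambda\mathcal B$ contains a nonzero lattice vector, then (R2) gives $\lambda^jM^{1/2+\eta}\gg1$. So the first minimum of $L_S$ with respect to $\mathcal B$ is $\gg M^{-(1/2+\eta)/j}$. By Minkowski's second theorem the last one is $\ll M^{\eta-1/(2j)}$. For large $M$ it follows that $V_S=L_S+\frac\kappa8\mathcal B$.

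Put $N=\lceil\|w\|/M\rceil$, which tends to infinity with $\Delta$ by (F2). If $j=3$, put $w'=0$. Otherwise use (F2) to choose $w'\in L_T$ with $N\rho/2\le\|w'\|\le N\rho$. Divide the segment from $0$ to $w-w'$ into $N$ equal parts, and move each interior division point into $L_S$ by a vector of $\frac\kappa8\mathcal B$. The successive differences satisfy
\[
u_1+\dots+u_N=w-w',\qquad u_i\in L_S\cap3\mathcal B,\qquad u_{ip}>0>u_{iq}.
\]
If $j\ge5$, then by (F3) the vector $w'$ has a positive and a negative entry of size $\gg\|w'\|$. By induction it is the sum of a rigid family in $L_T$, which we append to $u_1,\dots,u_N$.

Let $(x_i)$ have the same $A$-degrees and the same sum as $(u_i^+)$. All $x_i$ are supported in $T\cup\{p\}$. Suppose $i\le N$ and $x_{ip}\le u_{ip}$. Then $v=u_i^+-x_i\in L_{T\cup\{p\}}$ has $|v_p|\le3M$, and $\|v\|\ll\rho$ by (F3). If $v\ne0$, then (R2) gives
\[
\Delta\ll M^{1+\eta}\rho^{j-2}=M^{\eta-1/2}\Delta,
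\]
which is false for large $M$. So for each $i\le N$ either $x_i=u_i^+$ or $x_{ip}>u_{ip}$. The sum of the $p$-th coordinates excludes the second option. Rigidity of the appended family determines the remaining $x_i$. The negative parts are treated in the same way, using $q$.

The family has $N\gg\|w\|$ members if $j=3$, and $\gg N\rho\Delta^{\theta_{j-4}}\gg\|w\|\Delta^{\theta_{j-2}}$ members otherwise.
\end{proof}

\section{Markov complexity of $d\times(d+2)$ matrices}

We begin by bounding critical families that lie near a line. The lemma holds for any matrix and is used again in Section~\ref{s:bounds}.

\begin{Lemma}\label{line}
Let $u_1,\dots,u_r$ be critical, $t\in T\subseteq[n]$, $H\ge2$, $N\ge1$ and $R>0$. Assume that:
\begin{enumerate}
\item nonzero vectors of $L_T$ have norm at least $R$;
\item $u_i=\zeta_ic+f_i$ with $\zeta_i\in\RR$ and $\sum\|f_i\|\le NR$, where $\|c\|=1$ and $|c_l|\ge1/H$ for $l\in T\setminus\{t\}$;
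\item all but at most $N$ members are partitioned into blocks of size at most $H$ whose sums lie in $L_T$.
\end{enumerate}
Then $r\le H^CN$ for an absolute constant $C$.
\end{Lemma}

\begin{proof}
Suppose $r>H^CN$ with $C$ large, and put $M=100H^6$. In this proof $u_I,\zeta_I,f_I$ denote sums over a set $I$ of members. Call a block \emph{good} if its members have $\sum\|f_i\|\le R/(4HM)$. At most $N'=N+4H^2MN$ members lie outside good blocks.

Let $I$ be a nonempty union of at most $M$ good blocks. Then $0\ne u_I\in L_T$ and $\|f_I\|\le R/(4H)$. Hence $|\zeta_I|\ge R/2$, $\|u_I\|\le2|\zeta_I|$, and $u_I$ has the signs of $\zeta_Ic$ on $T\setminus\{t\}$. We claim that
\begin{equation}\label{opposite}
|\zeta_i|\le H(2|\zeta_I|+\|f_i\|)\qquad\text{if } i\notin I\text{ and }\zeta_i\zeta_I<0 .
\end{equation}
After negating the family if necessary, the $t$-th coordinate of $u_I$ is nonnegative. If \eqref{opposite} fails, then $-u_I\le u_i^+$. Assigning each member of $I$ to itself, $-u_I$ to $i$, and $0$ to the rest gives a shortcut. This proves the claim.

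Let $\zeta$ be the least value of $|\zeta_b|$ over good blocks $b$. Changing the sign of $c$, assume it is attained with $\zeta_b>0$. Let $n_+$ and $n_-$ count the good blocks of each sign. Note that $|\sum\zeta_i|\le\sum\|f_i\|\le2N\zeta$. By \eqref{opposite} with $I=b$, negative good blocks have $|\zeta_{b'}|\le3H^2\zeta$, and $n_+\le3H^2n_-+6HN'$. So a negative good block exists. Applying \eqref{opposite} to it shows that positive good blocks have $\zeta_{b'}\le7H^4\zeta$, and $n_-\le7H^4n_++10H^3N'$. Thus both $n_+$ and $n_-$ exceed $M$.

Choose $M$ good blocks in succession, each with sign opposite to the current sum. The partial sums stay in $[-7H^4\zeta,7H^4\zeta]$, so some consecutive blocks form a set $I$ with $|\zeta_I|\le\zeta/(7H^2)$. An unused good block of the opposite sign has a member with $\zeta_i\zeta_I<0$, $|\zeta_i|\ge\zeta/H\ge7H|\zeta_I|$ and $\|f_i\|\le|\zeta_I|$. This contradicts \eqref{opposite}.
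\end{proof}

\begin{Theorem}\label{two}
Let $n=d+2\ge4$. Every $K$-regular matrix has $m(A)=O_{n,K}(1)$. In both models, therefore, $m(A)$ is bounded in probability. Nevertheless, for every $M$,
\[
\liminf_{a\to\infty}\Pr(m(A)\ge M)>0 .
\]
\end{Theorem}

\begin{proof}
Let $A$ be $K$-regular and $R=R_2$. By (F1), every nonzero $u\in V$ has $d+1$ entries of size $\gg\|u\|$. Let $\bar u\in V$ have entry $1$ outside the positions of the $d$ largest absolute entries of $u$. Checking coordinates gives a constant $C_0$ such that, for $\lambda\in[0,1]$,
\begin{equation}\label{ball}
\min(\lambda,1-\lambda)\|u\|\ge C_0s,\quad\|v-(\lambda u-s\bar u)\|\le s\quad\Longrightarrow\quad v\le u^+ .
\end{equation}
Hence every such $\lambda u$ can be \emph{rounded}: there is $v\in L$ with $v\le u^+$ and $\|v-\lambda u\|\le C_1R$. Indeed, take $v=0$ if $\|u\|=O(R)$. Otherwise change $\lambda$ by $O(R/\|u\|)$ and use \eqref{ball} and (F2).

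Let $u_1,\dots,u_r$ be critical with $r\ge14$, and put $s=3C_1R$. If all $\|u_i\|\le4C_0s$, Lemma~\ref{steinitz} bounds $r$. So assume $\|u_1\|>4C_0s$.

Suppose that $s\bar u_1$ lies in $Z=\sum[-\frac14,\frac14]u_i$. Then $s\bar u_1=\sum\lambda_iu_i$ with $\lambda_i\in[\frac14,\frac34]$. Keeping this equation, $\lambda_1$ and $\sum\lambda_i$ fixed, pass to a vertex of the solution set in $[0,1]^r$. At most three of $\lambda_2,\dots,\lambda_r$ are now fractional, and both $0$ and $1$ occur among them. For $i\ge2$ let $v_i$ be $\lambda_iu_i$, rounded if $\lambda_i$ is fractional. By \eqref{ball}, $v_1=-\sum_{i\ge2}v_i$ completes a shortcut.

Hence $s\bar u_1\notin Z$. Separation in the plane $V$ gives a line $\RR c\subset V$ with $\sum\operatorname{dist}(u_i,\RR c)\ll R$. All but one entry of $c$ are $\gg\|c\|$ in size. Lemma~\ref{line}, with $T=[n]$ and singleton blocks, gives $r\ll1$. Now apply Lemma~\ref{critical} and Proposition~\ref{regular}.

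For the last assertion we use a relation among indispensable elements, as in \cite{HS}. Let $\Omega$ be a small cube around the pair
\[
(1,-1,1,-1,0,\dots,0),\qquad(2M,2M,-2M,-2M,0,\dots,0).
\]
Suppose $L$ has a basis $(u,v)$ in a dilate $\rho\Omega$. All four sign patterns occur among the pairs $(u_l,v_l)$, as in the syzygy quadrangles of \cite{PS}. If $\alpha u+\beta v\le u^+$ with integers $\alpha$ and $\beta\ne0$, the coordinates with $\beta v_l>0$ force both $\alpha>0$ and $\alpha<1$. So the fiber of $u$ has two points. The same holds for $v$ and $v+Mu$. The list consisting of $M$ copies of $u$, together with $v$ and $-v-Mu$, has no proper nonempty zero-sum sublist. It is therefore indispensable for $A^{(M+2)}$.

The proportion of integer pairs in $\rho\Omega$ that generate a saturated lattice tends to the classical value $1/(\zeta(n)\zeta(n-1))$. Each lattice arises from $O(1)$ pairs. Put $b=\rho^{2/d}\le\rho$. A primitive vector $x$ with $\|x\|\le b$ is orthogonal to $O(\rho^{2n-2}/\|x\|^2)$ of the pairs. Summing over $\|x\|\le\delta b$ gives $O(\delta^d\rho^{2n})$. For a small fixed $\delta$, we are left with $\gg\rho^{2n}=b^{dn}$ lattices whose orthogonal lattice has determinant $O(b^d)$ and minimum at least $\delta b$.

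Such an orthogonal lattice has all successive minima $O(b)$, and its real span contains a vector close to $(1,\dots,1)$. So it contains $d$ independent positive vectors of norm $O(b)$. Taking $b$ to be a small multiple of $a$ gives $\gg a^{dn}$ positive matrices with $m(A)\ge M$.
\end{proof}

\section{Markov complexity of $d\times n$ matrices}

\begin{Proposition}\label{lower}
Let $A$ be $K$-regular and $3\le j\le k$. If some set of $d+j-2$ columns is pointed, then $m(A)\gg\Delta^{\theta_j}$.
\end{Proposition}

\begin{proof}
We may assume that $j$ is odd and $\Delta$ is large. Let $T$ be the pointed set and $S=T\sqcup\{p,q\}$. By (F1) and (F2) there is $w^0\in L_S$ with $w^0_p>0>w^0_q$ and $\|w^0\|\ll R_j$. Let
\[
\mathcal W=\{v\in L_S\setminus\{0\}:\ v\le(w^0)^+,\ v_p\ge0\ge v_q\ge w^0_q\},
\]
and choose $w\in\mathcal W$ with $w_p$ minimal. By (F3), $\|w\|\ll R_j$. Condition (R2) with $J=\{p\}$ gives $\langle w_p\rangle^{1-\eta}\|w\|^{j-1+\eta}\gg\Delta$. So $w_p\gg R_j$, and likewise $-w_q\gg R_j$.

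We claim that $w^+$ and $w^-$ are the only points $x$ in the fiber of $w$ that are supported in $S$ and satisfy $x_p\le w_p$ and $x_q\le|w_q|$. For any other such point, $w^+-x\in\mathcal W$, so $x_p=0$ by minimality. Then $w^--x$ is a nonzero vector of $L_{S\setminus\{p\}}$. Its norm is $\ll R_j$ by (F3) and $\gg R_{j-1}$ by (F2), a contradiction.

By Lemma~\ref{rigid}, $w$ is the sum of a rigid family $u_1,\dots,u_r$ with $r\gg R_j\Delta^{\theta_{j-2}}=\Delta^{\theta_j}$. Let $U$ have rows $-w,u_1,\dots,u_r$. Every point of its fiber vanishes outside the columns $S$, and has sums $w_p$ and $|w_q|$ in columns $p$ and $q$. By the claim its first row is $w^-$ or $w^+$. By rigidity the point is then $U^+$ or $U^-$. Thus $U$ is indispensable.
\end{proof}

Our main theorem follows.

\begin{Theorem}\label{main}
Let $k=n-d\ge3$. Put $j=k$ in the positive model and $j=\lceil(k+3)/2\rceil$ in the signed model. For every $\varepsilon>0$ there is $c>0$ such that, for all large $a$,
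\[
\Pr\big(m(A)\ge c\,a^{d\theta_j}\big)\ge1-\varepsilon .
\]
\end{Theorem}

\begin{proof}
By Propositions~\ref{regular} and~\ref{lower}, it suffices to find $d+j-2$ pointed columns of a regular matrix. In the positive model every set is pointed. In the signed model, take $d-1$ columns together with $\lceil(k+1)/2\rceil$ further columns lying strictly on one side of their span.
\end{proof}

\begin{Corollary}
Let $n\ge4$ and $1\le d\le n-2$. In both models, the set of matrices with $m(A)\ge M$ has positive lower density for every $M$. It has density one for every $M$ if and only if $d\le n-3$.
\end{Corollary}

\section{Bounds on Markov complexity of monomial curves}\label{s:bounds}

In this section $A=(a_1,\dots,a_n)$ is uniform in $\{1,\dots,a\}^n$, with $n\ge4$ and $a$ large. Put $Q=\exp(\log a/\sqrt{\log\log a})=a^{o(1)}$. We write $X\preceq Y$ if $X\le Q^CY$, where $C$ depends only on $n$ and on previously fixed constants. Powers of $\log a$, and the numbers of divisors of nonzero integers of size $a^{O(1)}$, are $Q^{o(1)}$. The plan is to bound the coordinates of a critical family one at a time, until Lemma~\ref{line} applies.

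With probability $1-o(1)$,
\begin{equation}\label{dioph}
a_o\ge a/Q\quad\text{and}\quad\prod_{l\ne o}\langle u_l\rangle\ge a/Q^2\qquad(o\in[n],\ 0\ne u\in L).
\end{equation}
Indeed, fix $a_o\ge a/Q$ and $e\mid a_o$. There are $O(aQ^{-2}e^{-1}\log^ka)$ nonzero $x\in\ZZ^k$ with $\gcd(x,a_o)=e$ and $\prod\langle x_l\rangle<a/Q^2$. Each extends to $L$ with probability $O(e/a_o)$, so the total is $Q^{-1+o(1)}$.

Assume \eqref{dioph}. Then nonzero vectors of $L$ have norm $\succeq a^{1/k}$, and $\|v\|\le nQ\|v^\pm\|$ for $v\in V$.

\begin{Lemma}\label{tools}
The following hold.
\begin{enumerate}
\item If $B_l\ge1$ and $\prod_{l\ne o}B_l\preceq a$, then $\preceq1$ vectors $u\in L$ satisfy $|u_l|\le B_l$ for all $l\ne o$.
\item Let $o\notin P$, $B_l\ge Q^4$ and $\prod_{l\in P}(B_l/Q^4)\ge a$. Every box in $\RR^P$ with side lengths $B_l$ meets the projection of $L_{P\cup\{o\}}$.
\item There are $\preceq1$ Graver elements.
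\item Let $[n]=T\sqcup J$ with $|T|=j+1\ge 2$. If $g,v^0\in L$, $f\in V$ and $v^0,f\le g^+$, there is $v\in v^0+L_T$ with $v\le g^+$ and $\|v-f\|\preceq a^{1/j}+\|(v^0-f)_J\|$.
\item Let $x=\sum\beta_sx_s$ with $\beta_s\ge0$, for $\preceq1$ integer vectors $x_s$ of norm $\preceq1$ and dimension at most $n$. Then $\beta=\beta^0+\beta^1$, where $\beta^1\ge0$, $\sum\beta^1_s\preceq\|x\|$, and $\beta^0$ is a nonnegative combination of $\preceq1$ relations among the $x_s$ with nonnegative integer coefficients $\preceq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Cut the box into $\preceq1$ pieces, each containing at most one point by \eqref{dioph}.

(2) Choose $1\le B'_l\le B_l/Q^4$ with product $a/Q^3$. The projected lattice has determinant at most $a$, and first minimum at least $1$ with respect to $\prod[-B'_l,B'_l]$. So its last minimum is at most $Q^3$.

(3) Let $g$ be a Graver element, $|g_o|=\|g\|$ and $P=\{l\ne o:|g_l|\ge Q^6\}$. If $\prod_P(|g_l|/Q^6)\ge a$, then (2) gives $v\in L_{P\cup\{o\}}$ with $|v_l-g_l/2|\le|g_l|/Q^2$ on $P$. It follows that $|v_o-g_o/2|<|g_o|/2$, so $g=v+(g-v)$ is a proper conformal sum. Hence $\prod_{l\ne o}\langle g_l\rangle\preceq a$. Apply (1) to dyadic boxes.

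(4) Let $s$ be the claimed bound, and let $o\in T$ maximize $(g^+-f)_o$. By (2) there is $v\in v^0+L_T$ with $0\le f_l-v_l\le Q^4a^{1/j}$ on $T\setminus\{o\}$. Then $\|v-f\|\preceq s$, and $v$ works if $(g^+-f)_o\ge\|v-f\|$. Otherwise $\|(v^0-f)^+\|\preceq s$, and $v^0$ works.

(5) Split the relation $(\beta,1)$ among the $x_s$ and $-x$ conformally into circuits. Those not involving $-x$ give $\beta^0$. Cramer's rule gives both bounds.
\end{proof}

We next exclude numerical coincidences among small lattice vectors. To do so we perturb one coordinate, replacing the modulus $a_o$ by a large random prime. The gcd estimate is in the spirit of Ekedahl's sieve \cite{E}.

\begin{Lemma}\label{chart}
With probability $1-o(1)$, for all $z\ne o$ there is a homomorphism $\Phi:L\to\ZZ^{[n]\setminus\{o\}}$ of the form
\[
\Phi(u)_l=u_l\ \ (l\ne z),\qquad\Phi(u)_z=\Lambda\Big(u_z+\sum_{l\ne z,o}E_lu_l\Big),\qquad\Lambda\ge1,\ |E_l|\le\tfrac12,
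\]
with the following property. Let $H\le a$ be a positive integer power of $Q$, and put $W=H^{n^2}$. Call an integer vector \emph{admissible} if it has norm at most $H$, or equals $\Phi(g)$ with $\|g\|\prod_{l\ne z,o}\langle g_l\rangle\le Ha$. In any matrix with independent admissible rows, let $x$ be an entry with $|x|\ge W$, let $F$ be a minor, and let $F'=\partial F/\partial x$. Then
\begin{itemize}
\item[(i)] $|xF'|\le W|F|$;
\item[(ii)] $\gcd(F,e)\le W\gcd(F',e)$ whenever $e$ divides a nonzero minor that avoids the column of $x$.
\end{itemize}
\end{Lemma}

\begin{proof}
Condition only on $a_z$ and $a_o$. We may assume $a_o\ge a/Q$ and $\gamma=\gcd(a_z,a_o)\le Q$. Put $q=a_o/\gamma$, and let $\xi$ be the part of $u$ outside $\{z,o\}$. For $u\in L$ we have $\gamma u_z=\alpha\cdot\xi+q\pi(u)$ with $\pi(u)\in\ZZ$, where $0\le\alpha_l<q$ and $\alpha_l\equiv-a_l(a_z/\gamma)^{-1}\pmod q$. The $\alpha_l$ are independent, and take each value with probability at most $2/q$.

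Put $X=a^{3n}$ and choose a uniform prime $q'\in[X,2X]$. Choose each $\alpha'_l$ independently and uniformly among the integers with $|\alpha'_l/q'-\alpha_l/q|<1/(2q)$. It takes each residue modulo $q'$ with probability at most $3/q'$. Set $\Phi(u)_z=\alpha'\cdot\xi+q'\pi(u)$. This has the stated form, with $\Lambda=\gamma q'/q$. An admissible vector $\Phi(g)$ satisfies
\begin{equation}\label{sizes}
\|\xi\|\le a^2,\qquad\textstyle\prod_l\langle\Phi(g)_l\rangle\le H^5X .
\end{equation}

Any $p$ given independent integer vectors obeying these bounds lie in $\Phi(L)$ with probability $O(X^{-p}\log X)$. To see this, note that their $\xi$-parts have the same rank modulo $q'$ as over $\mathbb Q$, since their minors are smaller than $X$. If this rank is $p$, the congruences on $\alpha'$ have probability $O(X^{-p})$. Otherwise it is $p-1$, and they have probability $O(X^{1-p})$. In that case $q'$ must also divide a fixed nonzero $p\times p$ minor of size $X^{O(1)}$, which has probability $O(\log X/X)$.

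Now fix $H$, the number of rows, the $p$ rows required to lie in $\Phi(L)$, and a dyadic upper bound for each entry. By \eqref{sizes}, the relevant boxes contain $O(H^{n^2-1}X^p)$ integer matrices. Fix all entries but $x$, whose bound is some $B\ge W$. Failure of (i) confines $x$ to an interval of length $2B/W$. If (ii) fails, there are $Q^{o(1)}$ possibilities for $e'=\gcd(F,e)$. Each confines $x$ to one class modulo $e'/\gcd(F',e')>W$. So a fraction at most $Q^{o(1)}/W$ of the matrices fail. Summing over the $Q^{o(1)}$ choices made above, the expected number of failures is at most $Q^{-1+o(1)}$.
\end{proof}

From now on we also assume the conclusion of Lemma~\ref{chart}.

\begin{Lemma}\label{circuit}
Let $H\preceq1$. Let $b_0,\dots,b_p$ be nonzero, minimally dependent admissible vectors, with $\sum c_ib_i=0$ for integers $c_i$ of gcd $1$. Then either all $|c_i|\preceq1$, or for every $y\in\RR^k$ and every entry with $|b_{il}|\ge W$,
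\[
|c_ib_{il}y_l|\le W\sum_s|c_s|\,|y\cdot b_s| .
\]
\end{Lemma}

\begin{proof}
Let $Y$ be the span of the vectors, and let $B_i$ be the matrix with rows $b_s$, $s\ne i$. On a fixed set of $p$ columns, the maximal minors of $B_0,\dots,B_p$ are, up to signs, an integer multiple of $(c_0,\dots,c_p)$.

\emph{First case: $Y$ contains no unit vector $\eb_l$.} Then each column is avoided by some nonzero maximal minor of $B_i$, so (ii) applies with $e=|c_i|$. Regard a nonzero maximal minor $F$ of $B_i$ as a multilinear polynomial in the entries of absolute value at least $W$, the other entries being fixed. Differentiate successively by the variables of a monomial of maximal degree. Each derivative is a minor up to sign, and the last is a nonzero integer of size at most $k!W^k$. By (ii), $|c_i|=\gcd(F,e)\le k!W^{2k}$.

\emph{Second case: $\eb_{l'}\in Y$ for some $l'$.} Consider an entry $x=b_{0l}$ with $|x|\ge W$; the other rows are symmetric. We first show that $\eb_l\in Y$. Suppose not. Express $\eb_{l'}$ in the basis $b_1,\dots,b_p$, and assume $b_1$ occurs. Since $Y$ meets the span of $\eb_l,\eb_{l'}$ only in $\RR\eb_{l'}$, the rows $b_2,\dots,b_p$ have a nonzero maximal minor avoiding columns $l$ and $l'$. Border it with row $b_0$ and column $l$. This gives a maximal minor $F$ of $B_1$ with $F'\ne0$. But $F=0$ because it avoids $l'$, contradicting (i).

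So $\eb_l=\sum_{s\ge1}\kappa_sb_s$. Choose $p$ columns on which the minors $F_s$ of the $B_s$ are nonzero. They include $l$. By Cramer's rule and (i),
\[
|x\kappa_s|=|xF_s'/F_0|\le W|F_s/F_0|=W|c_s/c_0| .
\]
Take the scalar product of $c_0x\eb_l$ with $y$.
\end{proof}

Fix a critical family $u_1,\dots,u_r$ of Graver elements. Call a coordinate $l$ \emph{$N$-light} if, for some $H_0\preceq1$,
\[
\sum_{i:\ |u_{il}|>H_0}|u_{il}|\preceq N .
\]

\begin{Proposition}\label{step}
Let $[n]=T\sqcup J$, $|T|=j+1\ge3$, $R=a^{1/j}$ and $1\le N\le N'\le NR$. Suppose all coordinates in $J$ are $N$-light, except possibly one coordinate $t$, which is $N'$-light. Then $r\preceq N'$, or some coordinate in $T$ is $NR$-light.
\end{Proposition}

\begin{proof}
Put $J_0=J\setminus\{t\}$. If there is no $t$, omit all references to it. Let $H_0\ge1$ be a common threshold for $J$. Below, $g$ runs over the $\preceq1$ distinct members of the family, and $\mu_g$ is the multiplicity of $g$.

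\emph{Step 1: normalization.} Let $H_1\preceq1$ be large. We can write $\mu=\mu^0+\mu^1$, with nonnegative real weights, so that
\begin{itemize}
\item $\mu^0_g>0$ only if $\|g_{J_0}\|\le H_0$, $|g_t|\le R$ and $\mu_g\ge H_1$;
\item $\sum\mu^0_gg_{J_0}=0$;
\item all $\mu^1_g\ge1$, and $\sum\mu^1_g(R+\|g_J\|)\preceq NR$.
\end{itemize}
Indeed, put into $\mu^1$ the members violating the first condition and one copy of every other $g$. The remaining $J_0$-parts have a sum of norm $\preceq N$, and Lemma~\ref{tools}(5) applies to them.

Choose $M=Q^CN$ so that all $\nu^1_g=\mu^1_g/M$ are at most $1/4$. Put $\nu^0=\mu^0/M$ and $w=\sum\nu^0_gg=-\sum\nu^1_gg$. Then $w_{J_0}=0$ and $|w_t|\preceq R$. Negating the family if necessary, assume $w_t\ge0$.

We may assume that some $\nu^0_g\ge H_1$, since otherwise $r\preceq N$. We may also assume that some member $g^*$ has $g^*_{l^*}\ge Q^CR$ with $l^*\in T$, for a constant $C$ as large as Step~2 requires. Otherwise all members satisfy $\|g\|\preceq R+\|g_J\|$. Lemmas~\ref{steinitz} and~\ref{tools}(1), applied to those with $\|g_J\|\le H_0$, then give $r\preceq N'$.

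\emph{Step 2: two disjoint convex sets.} Define
\begin{align*}
\mathcal E_g&=\{\pm g\}\cup\{v\in L:\ v_{J_0}=0,\ |v_t|\le R,\ \text{and } v\le g^+\text{ or }v\le g^-\},\\
\mathcal F_g&=\{v\in V_T:\ v\le g^+\text{ or }v\le g^-\},\\
\mathcal P&=\textstyle\sum_g\frac12\nu^0_g\conv\mathcal E_g+\sum_g\nu^1_g\conv\mathcal F_g,\\
\mathcal T&=\{p\in V:\ p_{J_0}=0,\ -w_t\le p_t\le w_t+R,\ p_l=D\text{ for }l\in T\setminus\{l^*\}\},
\end{align*}
where $D\preceq R$ is chosen below. We show that a point $p\in\mathcal P\cap\mathcal T$ would give a shortcut.

If $v\le g^+$, then $g+v$ is a sum of two vectors $\le g^+$. If $v\le g^-$, then $g+v\le g^+$. So adding $\sum(\nu^0_g+\nu^1_g)g=0$ to $p$, and using Carath\'eodory's theorem, gives
\[
p=\sum_{(g,h)}\beta_{gh}h+\sum_gf_g,\qquad f_g\in\nu^1_gg+V_T,\quad f_g\le\tfrac12g^+ .
\]
Here there are $\preceq1$ pairs $(g,h)$, all with $\nu_g^0>0$, $h\in L$, $h\le g^+$, $\|h_{J_0}\|\le H_0$ and $|h_t|\le2R$. The weights are nonnegative, with $\sum_h\beta_{gh}\le2\nu^0_g\le\mu_g/2$ and $\beta_{gg}\ge\nu^0_g/2$.

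The first sum has zero $J_0$-part and $t$-th coordinate $p_t+w_t\ge0$. By Lemma~\ref{tools}(5), $\beta$ is a combination of small integer relations among the $h_{J_0}$. Round the coefficient of each relation up or down, so that the $t$-th coordinate does not decrease. We get integers $\beta'_{gh}\ge0$ with $|\beta'_{gh}-\beta_{gh}|\preceq1$, the bound being independent of $H_1$. The sum $\sum\beta'_{gh}h$ has zero $J_0$-part and nonnegative $t$-th coordinate.

For each pair $(g,h)$ reserve $\max(\beta'_{gh},\lceil\beta_{gh}\rceil)$ copies of $g$. Assign $v^0=h$ to the first $\beta'_{gh}$ of them and $v^0=0$ to the rest. Assign $f=h$ to the first $\lfloor\beta_{gh}\rfloor$, the remaining fraction of $h$ to the next, and $f=0$ to the rest. Also reserve one copy of each $g$, with $v^0=0$ and $f=f_g$. For $H_1$ large there are enough copies, some copy is unreserved, and some copy of some $g$ has $v^0=f=g$.

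Put $v_i=0$ on unreserved copies and $v_i=v^0$ where $v^0=f$. On the other $\preceq1$ copies, choose $v_i$ by Lemma~\ref{tools}(4). Then $p'=\sum v_i$ satisfies $p'_{J_0}=0$, $p'_t\ge0$ and $\|p'-p\|\preceq R$. This last bound does not depend on $D$, and we take it as $D$. Thus $p'_l\ge0$ for $l\ne l^*$, and $\|p'\|\preceq R$. Subtract $p'$ from the vector $v_i$ that approximates $f_{g^*}$. Since $g^*_{l^*}$ is large, the result is still at most $(g^*)^+$. We have a shortcut, so $\mathcal P\cap\mathcal T=\emptyset$.

\emph{Step 3: separation.} Choose $y\in\RR^n$ with $\max_{\mathcal P}y\cdot p<\min_{\mathcal T}y\cdot p$. Subtracting a multiple of $A$, assume $\min_Ty_l=0$. As $0\in\mathcal P$ and $\mathcal T$ meets $V_T$, we have $y_T\ne0$. Scale so that $\max_Ty_l=1$. Choose distinct $o,z,s\in T$ carrying the smallest, second smallest and largest entries of $y_T$. We will show that $s$ is $NR$-light.

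Testing $p_t=0,\,-w_t,\,w_t+R$ gives $\max_{\mathcal P}y\cdot p\preceq R$, $|y_t|w_t\preceq R$ and $-y_t\preceq1$. Put $\omega_g=\max_{v\in\mathcal E_g}y\cdot v\ge|y\cdot g|$. Every summand of $\mathcal P$ contains $0$, and $|g_l|(\eb_l-\frac{a_l}{a_o}\eb_o)\in\mathcal F_g$ for $l\in T$. Therefore
\begin{equation}\label{sep}
\sum_g\nu^0_g\omega_g\preceq R,\qquad\sum_g\nu^1_gy_l|g_l|\preceq R\ \ (l\in T),\qquad|y_lw_l|\preceq R\ \ (l\in[n]).
\end{equation}

\emph{Step 4: wide members.} Put $H_2=\max(H_0,Q^8)$. For $g$ with $\nu^0_g>0$, let $P_g=\{l\ne z,o:|g_l|>H_2\}$. Call such a $g$ \emph{wide} if $\|g\|\prod_{P_g}|g_l|\ge Q^{8n}a$, and \emph{narrow} otherwise. Put $\sigma_g=\sum_{P_g\cup\{z\}}|y_lg_l|$. Put $\tau_g=|g_t|$ if $t\in P_g$, and $\tau_g=0$ otherwise. By lightness, $\sum\nu^0_g\tau_g\preceq R$. Some $l\ne o$ has $|g_l|\ge\|g\|/(nQ)$, so $y_z\|g\|\le nQ(\sigma_g+\tau_g)$.

Let $g$ be wide. Lemma~\ref{tools}(2) gives $v',v''\in L_{P_g\cup\{z,o\}}$ such that $\frac12g^+_l-v'_l$ and $\frac12g^-_l-v''_l$ lie in $[0,|g_l|/Q^4]$ for $l\in P_g$, and in $[0,\|g\|/Q^4]$ for $l=z$. Since $Ag^+\ge a\|g\|/Q$,
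\[
a_ov'_o\le\tfrac12a_og^+_o-\tfrac12Ag^++naH_2+na\|g\|/Q^4\le a_og_o^+ .
\]
So $v'\le g^+$, and similarly $v''\le g^-$. Both lie in $\mathcal E_g$, whence
\[
2\omega_g\ge y\cdot(v'+v'')\ge\sigma_g/3-Q^C\tau_g .
\]
It follows that
\begin{equation}\label{wide}
\sum_{g\text{ wide}}\nu^0_g(\sigma_g+y_z\|g\|)\preceq R .
\end{equation}

\emph{Step 5: narrow members.} Take $\Phi$ for the pair $z,o$, extended linearly to $V$. For narrow $g$ put $b_g=\Phi(g)$. For wide $g$, obtain $b_g$ from $\Phi(g)$ by setting the coordinates in $P_g\cup\{z\}$ to zero. All $b_g$ are admissible for some $H$ with $H_2\le H\preceq1$.

Put $y'_z=y_z/\Lambda$ and $y'_l=y_l-y_zE_l$ for $l\ne z,o$. Then $y'\cdot\Phi(u)=y\cdot u$ and $y'_s\ge\frac12$. The seminorm $|x|_*=\sum|y'_lx_l|$ satisfies
\[
|\Phi(w)|_*\le\sum_{l\ne o}(|y_l|+y_z)|w_l|\preceq R,\qquad|\Phi(g)-b_g|_*=O(\sigma_g+y_z\|g\|)\ \ (g\text{ wide}).
\]
By \eqref{sep} and \eqref{wide}, $w'=\sum\nu^0_gb_g$ has $|w'|_*\preceq R$, and $\sum\nu^0_g|y'\cdot b_g|\preceq R$. Discard zero vectors, and cancel $w'$ by adjoining signed unit vectors with weights $|w'_l|$. We obtain a nonnegative relation among $\preceq1$ admissible vectors:
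\[
\sum_b\nu_bb=0,\qquad\sum_b\nu_b|y'\cdot b|\preceq R .
\]
Split it conformally into $\preceq1$ terms $\lambda\sum c_ib_i$, with $\lambda>0$ and positive $c_i$ as in Lemma~\ref{circuit}. We bound their contributions to
\[
\Sigma=\sum_{g\text{ narrow},\ |g_s|\ge W}\nu^0_g|g_s| .
\]
The terms satisfying the second alternative of that lemma contribute $\preceq R$ in total.

Consider a term with all $c_i\preceq1$ that involves a narrow member. The sum $u=\sum c_gg$ over its narrow members has $\|\Phi(u)\|\preceq1$. Hence $\|u\|\preceq1$, and so $u=0$. Also $M\lambda c_g\le\mu^0_g<\mu_g$. If $M\lambda\ge1$, this gives a proper zero-sum subfamily. Therefore $\lambda<1/M\le\nu^1_g$, and by \eqref{sep} these terms also contribute $\preceq R$.

Thus $\Sigma\preceq R$. With \eqref{sep} and \eqref{wide} we get $\sum_{|g_s|\ge W}\mu_g|g_s|\preceq MR\preceq NR$.
\end{proof}

\begin{Theorem}\label{curves}
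Let $n\ge4$, and let $A$ be uniform in $\{1,\dots,a\}^n$. With probability tending to $1$,
\[
m(A)=a^{\theta_{n-1}+o(1)} .
\]
\end{Theorem}

\begin{proof}
Theorem~\ref{main} gives the lower bound. By Lemma~\ref{critical}, it remains to show $r\preceq a^{\theta_k}$ for our critical family.

We grow a set $J$ of $N$-light coordinates, starting from $J=\emptyset$ and $N=1$. If $k$ is odd, apply Proposition~\ref{step} once, add the resulting coordinate to $J$, and set $N=a^{1/k}$. Now $j=k-|J|$ is even. While $j\ge4$, apply the proposition with $N'=N$ to get an $Na^{1/j}$-light coordinate $t$. Apply it again to $J\cup\{t\}$, with $N'=Na^{1/j}$ and $R=a^{1/(j-1)}$. Add both coordinates to $J$, and replace $N$ by $Na^{1/(j-1)}$.

If the alternative $r\preceq N'$ ever occurs, we are done. Otherwise we reach $|T|=3$, where $T=[n]\setminus J$, with $N=a^{\theta_k}$. One more application gives either $r\preceq N$ or an $NR$-light coordinate $t\in T$, where $R=a^{1/2}$.

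Let $c$ span $V_{T\setminus\{t\}}$, with $\|c\|=1$. Its two nonzero entries have size at least $1/Q$. We can write $u_i=\zeta_ic+f_i$ with $\|f_i\|\preceq\|(u_i)_{J\cup\{t\}}\|$, so that $\sum\|f_i\|\preceq NR+r$. Nonzero vectors of $L_T$ have norm at least $R/Q$ by \eqref{dioph}. Apply Lemma~\ref{tools}(5) to the $J$-parts of norm at most $H_0$, and round the coefficients of the relations down. This partitions all but $\preceq N$ members into blocks of size $\preceq1$ with sums in $L_T$. Lemma~\ref{line} now gives $r\preceq N+r/R$, and hence $r\preceq N$.
\end{proof}

The normalization of $y$ in Step~3 uses $d=1$, and we have no matching upper bound in the remaining cases.

\begin{Question}
In the positive model, is $m(A)=a^{d\theta_{n-d}+o(1)}$ with probability tending to $1$ also when $2\le d\le n-3$?
\end{Question}

\end{document}
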